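\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short moving plane proof]{A short moving plane proof for nonlocal problems in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barrios, Montoro and Sciunzi on the symmetry and strict monotonicity of positive weak solutions to fractional equations with a Hardy potential. One elementary inequality shows that the ratio between the first moments of the positive and negative parts of $u-u_\lambda$ either vanishes or is bounded below. The plane then reaches its final position by the intermediate value theorem. No principle for small or narrow domains, Sobolev inequality or regularity theory is used, and the same inequality gives strict monotonicity.
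\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fractional Laplacian is the model operator for diffusion with long range interactions, and a basic question about it is whether positive solutions of a Dirichlet problem share the symmetries of the data. We study this question for
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
(-\Delta)^s u&=&\dfrac{g(u)}{|x|^{2s}}+f(x,u)&\text{in }\Omega,\\[2mm]
u&>&0&\text{in }\Omega,\\
u&=&0&\text{in }\R^N\setminus\Omega,
\end{array}
\right.
\end{equation}
where $0<s<1$ and $\Omega\subset\R^N$ is a nonempty bounded open set. Solutions are weak (Definition \ref{def}) and may be unbounded near the origin. On $f:\Omega\times[0,\infty)\to\R$ and $g:[0,\infty)\to[0,\infty)$ we impose one regularity condition:
\begin{enumerate}
\item[$(H_1)$] $f$ is measurable in $x$, and for each $M>0$ there are $L_f(M),L_g(M)>0$ such that, for all $x\in\Omega$ and $t,\tau\in[0,M]$,
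\[
|f(x,t)-f(x,\tau)|\le L_f(M)|t-\tau|,\qquad |g(t)-g(\tau)|\le L_g(M)|t-\tau|.
\]
\end{enumerate}

For local equations the question was answered with the moving plane method of Alexandrov and Serrin \cite{S} by Gidas, Ni and Nirenberg \cite{GNN}. The argument of Berestycki and Nirenberg \cite{BN} has since become the standard one. A maximum principle in small domains starts the plane. At the first position where the plane might stop, a strong maximum principle separates the solution from its reflection on a large compact set, and the first principle is applied again to what is left.

Nonlocal symmetry results were obtained in \cite{BLW,CLO,FW}, among others. Barrios, Montoro and Sciunzi \cite{BMS} carried out the scheme above for \eqref{P}. Jarohs and Weth \cite{JW} did so for bounded weak solutions and a wide class of kernels. Chen, Li and Li \cite{CLL} gave a pointwise version for $C^{1,1}$ solutions, based on a narrow region principle; see also the survey \cite{CGL}. More recently, Xu and Yang \cite{XY} treated bounded weak solutions for the fractional $p$-Laplacian, $1<p\le2$, in a ball. They prove a small region principle and continue the plane using strict separation on a single interior ball.

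Our purpose is to prove the main theorem of \cite{BMS} by a shorter route. For $x=(x_1,x')$ we write $x_\lambda=(2\lambda-x_1,x')$.

\begin{theorem}\label{main}
Let $\Omega$ be convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. Assume $(H_1)$, $g\ge0$, and that for a.e.\ $x\in\Omega$ and all $t\ge0$
\begin{itemize}
\item[$(*)$] $f(x,t)\le f(x_\lambda,t)$ whenever $x_1<\lambda<0$;
\item[$(**)$] $f(x_1,x',t)=f(-x_1,x',t)$.
\end{itemize}
Then every weak solution $u\in C^0(\overline\Omega\setminus\{0\})$ of \eqref{P} is even in $x_1$, and strictly increasing in $x_1$ in $\Omega\cap\{x_1<0\}$. If $\Omega$ is a ball centered at the origin and $(*)$, $(**)$ hold in every direction, then $u$ is radial and strictly radially decreasing.
\end{theorem}

This contains \cite[Theorem 1.1]{BMS}, the case $g=0$ stated in \cite[Theorem 1.2]{BMS}, and, after a rotation, \cite[Theorem 4.1]{BMS}. Those statements assume in addition one of the following:
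\begin{itemize}
\item[(a)] $f$ and $g$ are nondecreasing in $t$;
\item[(b)] $f$ is H\"older continuous in $x$ away from the origin.
\end{itemize}
We need neither, nor the smoothness of $\Omega$. On the other hand, we have written out two conditions that are used in the proofs of \cite{BMS} but not displayed in its statements: the sign of $g$ and, for the ball, the validity of $(*)$, $(**)$ in all directions. Without them the statement is false; see Remark \ref{sharp}.

The proof follows two numbers as the plane moves. With $u_\lambda(x)=u(x_\lambda)$, let
\begin{equation}\label{VW}
V(\lambda)=\int_{\{x_1<\lambda\}}(\lambda-x_1)(u-u_\lambda)^+\,dx,\qquad
W(\lambda)=\int_{\{x_1<\lambda\}}(\lambda-x_1)(u-u_\lambda)^-\,dx,
\end{equation}
where $w^\pm=\max\{\pm w,0\}$. We replace the kernel of $(-\Delta)^s$ by a smaller, smooth one whose total mass equals the Lipschitz constant of the nonlinearity. The Lipschitz term then cancels, and what remains says that
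\[
\text{either}\quad V(\lambda)=0\qquad\text{or}\qquad V(\lambda)\ge c\,W(\lambda),
\]
with $c>0$ uniform for $\lambda$ away from $0$. The ratio $V/W$ is continuous and starts at $0$, so it stays at $0$. There is no separate starting step, no limiting position to analyze and no exceptional set. In particular, the reflected singularity never has to be cut out. Strict monotonicity is not needed to move the plane, and is deduced afterwards from the same inequality.

Several ingredients are borrowed. The test function $(u-u_\lambda)^+\chi_{\{x_1<\lambda\}}$ and the folding of the energy onto a half-space are standard \cite{RS,BMS,JW}. From \cite{JW} come the idea of beating the Lipschitz constant with the infinite mass of the kernel, and the use of a small odd bump to obtain a strict inequality. The distance to the plane appears as a weight in \cite{CFMN,DTV}. The closest precedent is \cite{XY}, where the difference between the kernel and its reflection is bounded below by a multiple of $\lambda-x_1$. An alternative of the type ``zero or bounded below'' also underlies the moving planes in integral form of \cite{CLO}. The step that we have not found elsewhere is to bound the difference for a \emph{regularized} kernel from \emph{both} sides. This is what closes the estimate in terms of $V$ and $W$ alone.

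Section 2 fixes the notation and extracts from the equation the one estimate we need. Section 3 contains the comparison inequality, and Section 4 the proof of Theorem \ref{main}.

\section{Notations and Preliminary Results}

Let $\kappa(r)=c_{N,s}\,r^{-N/2-s}$ for $r>0$, where $c_{N,s}>0$ is the normalizing constant of $(-\Delta)^s$, and set
\[
\E(v,w)=\frac12\iint_{\R^N\times\R^N}(v(x)-v(y))(w(x)-w(y))\,\kappa(|x-y|^2)\,dx\,dy.
\]
The space $H^s(\R^N)$ consists of the $v\in L^2(\R^N)$ with $\E(v,v)<\infty$, and $H^s_0(D)$ of those which vanish a.e.\ outside $D$. We recall (see e.g.\ \cite[Proposition 2.3]{JW}) that for $\psi\in C_c^\infty(\R^N)$ the function $(-\Delta)^s\psi$ is bounded and
\begin{equation}\label{parts}
\E(\psi,v)=\int_{\R^N}v\,(-\Delta)^s\psi\,dx\qquad\text{for all }v\in H^s_0(\Omega).
\end{equation}
Put $F(x,t)=g(t)|x|^{-2s}+f(x,t)$. The notion of solution is that of \cite{BMS}.

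\begin{definition}\label{def}
A function $u\in H^s_0(\Omega)$, positive a.e.\ in $\Omega$, is a \emph{weak solution} of \eqref{P} if $g(u)|x|^{-2s}$ and $f(x,u)$ belong to $L^1(\Omega)$ and
\[
\E(u,\varphi)=\int_\Omega F(x,u)\,\varphi\,dx\qquad\text{for all }\varphi\in H^s_0(\Omega)\cap L^\infty(\Omega).
\]
\end{definition}

For $\lambda\in\R$ and a function $w$ we write
\[
\Sigma_\lambda=\{x_1<\lambda\},\quad \Omega_\lambda=\Omega\cap\Sigma_\lambda,\quad w_\lambda(x)=w(x_\lambda),\quad
m_\lambda(w)=\int_{\Sigma_\lambda}(\lambda-x_1)\,w\,dx.
\]
Note that
\begin{equation}\label{dist}
|x-y_\lambda|^2=|x_\lambda-y|^2=|x-y|^2+4(\lambda-x_1)(\lambda-y_1).
\end{equation}

From now on the assumptions of Theorem \ref{main} are in force. If $\lambda<0$ and $x\in\Omega_\lambda$, then $|2\lambda-x_1|<|x_1|$, so $x_\lambda\in\Omega$ and $|x_\lambda|<|x|$. Hence $(*)$ and $g\ge0$ give
\begin{equation}\label{mono}
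F(x,t)\le F(x_\lambda,t)\qquad\text{for a.e. }x\in\Omega_\lambda\text{ and all }t\ge0.
\end{equation}
They will be used only through \eqref{mono}.

\begin{lemma}\label{eqn}
For every $\mu<0$ there is $L>0$ with the following property. If $\lambda\le\mu$, if $0\le v\in H^s_0(\Omega_\lambda)$ is bounded, and if $u_\lambda\le u+1$ a.e.\ on $\{v>0\}$, then
\[
\E(u-u_\lambda,v)\le L\int_{\Omega_\lambda}|u-u_\lambda|\,v\,dx.
\]
\end{lemma}

\begin{proof}
The number $M=1+\sup_{\Sigma_\mu}u$ is finite, since $u\in C^0(\overline\Omega\setminus\{0\})$. For $x\in\Omega_\mu$, the function $F(x,\cdot)$ is Lipschitz on $[0,M]$ with constant $L=|\mu|^{-2s}L_g(M)+L_f(M)$. Both $v$ and $v_\lambda$ are admissible test functions, so
\[
\E(u-u_\lambda,v)=\E(u,v)-\E(u,v_\lambda)=\int_{\Omega_\lambda}\big(F(x,u)-F(x_\lambda,u_\lambda)\big)\,v\,dx.
\]
On $\{v>0\}$ we have $u,u_\lambda\in[0,M]$, and by \eqref{mono} the factor in parentheses is at most $F(x,u)-F(x,u_\lambda)\le L|u-u_\lambda|$.
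\end{proof}

\section{A comparison inequality}

The next result concerns arbitrary odd functions and does not involve the equation.

\begin{theorem}\label{key}
Given $L,R>0$, there are $\alpha,\beta>0$, depending only on $N,s,L,R$, such that the following holds. Let $\lambda\in\R$ and let $z\in H^s_0(B_R)$ satisfy $z_\lambda=-z$. Then $v=z^+\chi_{\Sigma_\lambda}$ belongs to $H^s(\R^N)$ and
\begin{equation}\label{keyineq}
\E(z,v)\ \ge\ L\int_{\R^N}v^2\,dx+m_\lambda(z^+)\big(\alpha\, m_\lambda(z^-)-\beta\, m_\lambda(z^+)\big).
\end{equation}
\end{theorem}

\begin{proof}
By scaling, $\int_{\R^N}\kappa(|\xi|^2+\e)\,d\xi=C_{N,s}\,\e^{-s}$. Choose $\e>0$ so that this integral equals $L$. For $x,y\in\Sigma_\lambda$ set
\[
K=\kappa(|x-y|^2),\quad K^*=\kappa(|x-y_\lambda|^2),\quad k=\kappa(|x-y|^2+\e),\quad k^*=\kappa(|x-y_\lambda|^2+\e).
\]
Since $\kappa$ is decreasing and convex, \eqref{dist} gives
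\begin{equation}\label{kernels}
K-K^*\ge k-k^*\ge0,\qquad K^*\ge k^*.
\end{equation}
Set also
\[
S=v(x)^2+v(y)^2,\qquad D=v(x)z(y)+v(y)z(x),
\]
so that $S-D=(z(x)-z(y))(z^+(x)-z^+(y))\ge0$. All double integrals below are over $\Sigma_\lambda\times\Sigma_\lambda$. We bring the rest of $\R^N\times\R^N$ there by reflection, using that $z$ is odd and that $v=0$ outside $\Sigma_\lambda$.

First, $v\in H^s(\R^N)$. Indeed $2S\le(z(x)-z(y))^2+(z(x)+z(y))^2$ and $K^*\le K$, so
\begin{align*}
2\E(v,v)&=\iint (v(x)-v(y))^2K+SK^*\\
&\le2\iint (z(x)-z(y))^2K+(z(x)+z(y))^2K^*=2\E(z,z).
\end{align*}

Next, by \eqref{kernels},
\begin{align*}
2\E(z,v)&=\iint (S-D)K+(S+D)K^*=\iint (S-D)(K-K^*)+2SK^*\\
&\ge\iint (S-D)(k-k^*)+2Sk^*=\iint S(k+k^*)-D(k-k^*).
\end{align*}
Since $\int_{\Sigma_\lambda}(k+k^*)\,dy=L$ for every $x$, and $k,k^*$ are symmetric in $x$ and $y$, this reads
\begin{equation}\label{smooth}
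\E(z,v)\ge L\int_{\R^N}v^2\,dx+\iint z^+(x)\big(z^-(y)-z^+(y)\big)(k-k^*).
\end{equation}

Finally, where $z(x)z(y)\ne0$ the points $x$ and $y_\lambda$ lie in $B_R$, so $|x-y_\lambda|\le2R$. There, \eqref{dist} and the mean value theorem give
\[
\alpha\,(\lambda-x_1)(\lambda-y_1)\le k-k^*\le\beta\,(\lambda-x_1)(\lambda-y_1),
\]
with $\alpha=4|\kappa'(4R^2+\e)|$ and $\beta=4|\kappa'(\e)|$. In \eqref{smooth}, use the lower bound on the term with $z^-(y)$ and the upper bound on the term with $z^+(y)$. This gives \eqref{keyineq}.
\end{proof}

\section{Symmetry of Solutions}

Theorem \ref{main} will follow from two propositions. Let $a=\inf_\Omega x_1=-\sup_\Omega x_1$, and fix $R$ with $\Omega\subset B_{R/3}$. For $\lambda\in[a,0]$, both $\Omega$ and its reflection about $\{x_1=\lambda\}$ lie in $B_R$.

The functions $V(\lambda)=m_\lambda((u-u_\lambda)^+)$ and $W(\lambda)=m_\lambda((u-u_\lambda)^-)$ of \eqref{VW} are continuous on $[a,0]$, because $u_\lambda=u_0(\,\cdot-2\lambda e_1)$ and translations are continuous in $L^1$. Moreover
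\begin{equation}\label{start}
V(a)=0,\qquad W(\lambda)>0\quad\text{for }a\le\lambda<0.
\end{equation}
The equality holds because $u=0$ in $\Sigma_a$. For the inequality, the open set $\Omega\cap\{x_1>2\lambda-a\}$ is nonempty and its reflection lies in $\Sigma_a\subset\Sigma_\lambda$. On that reflection $u=0<u_\lambda$ a.e.

\begin{proposition}\label{weak}
For every $\lambda\in[a,0]$ we have $u\le u_\lambda$ a.e.\ in $\Sigma_\lambda$.
\end{proposition}

\begin{proof}
Fix $\mu\in(a,0)$. Take $L$ from Lemma \ref{eqn} and then $\alpha,\beta$ from Theorem \ref{key}. For $\lambda\in[a,\mu]$ let $z=u-u_\lambda$ and $v=z^+\chi_{\Sigma_\lambda}\in H^s(\R^N)$. Since $0\le v\le u\chi_{\Sigma_\lambda}$, the function $v$ is bounded and vanishes outside $\Omega_\lambda$. Also $u_\lambda<u$ on $\{v>0\}$. Lemma \ref{eqn} therefore gives $\E(z,v)\le L\int v^2\,dx$, and \eqref{keyineq} becomes
\[
V(\lambda)\big(\alpha W(\lambda)-\beta V(\lambda)\big)\le0.
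\]
Thus the continuous function $V/W$ on $[a,\mu]$ takes no value in $(0,\alpha/\beta)$. It vanishes at $a$, so it vanishes identically. As $\mu$ is arbitrary and $V$ is continuous, $V=0$ on $[a,0]$.
\end{proof}

\begin{proposition}\label{strict}
If $a<\lambda<0$, $p\in\Omega_\lambda$ and $p_\lambda\ne0$, then $u(p)<u(p_\lambda)$.
\end{proposition}

\begin{proof}
Take $L,\alpha,\beta$ as above, with $\mu=\lambda$. Choose $\eta\in C_c^\infty(\Omega_\lambda)$ with $0\le\eta\le1$ and $\eta(p)=1$. For $0<t\le1$ let
\[
z=u-u_\lambda+t(\eta-\eta_\lambda),\qquad v=z^+\chi_{\Sigma_\lambda}\in H^s(\R^N).
\]
By Proposition \ref{weak}, $0\le v\le t\eta$, and $0\le u_\lambda-u<t$ on $\{v>0\}$. By Lemma \ref{eqn} and \eqref{parts},
\[
\E(z,v)\le t\big(L+\|(-\Delta)^s(\eta-\eta_\lambda)\|_\infty\big)\int_{\Omega_\lambda}v\,dx\le Ct\,m_\lambda(z^+).
\]
Here $C$ does not depend on $t$, because $\lambda-x_1$ has a positive lower bound on the support of $\eta$. Now \eqref{keyineq} gives
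\[
m_\lambda(z^+)\big(\alpha\,m_\lambda(z^-)-\beta\,m_\lambda(z^+)-Ct\big)\le0.
\]
As $t\to0$, the second factor tends to $\alpha W(\lambda)-\beta V(\lambda)=\alpha W(\lambda)>0$. Hence $m_\lambda(z^+)=0$ for some $t>0$, that is, $u_\lambda-u\ge t\eta$ a.e.\ in $\Sigma_\lambda$. Both sides are continuous near $p$, so $u(p_\lambda)-u(p)\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{weak} gives $u\le u_0$ in $\Sigma_0$. By $(**)$ and the symmetry of $\Omega$, the function $u_0$ also solves \eqref{P}, so $u_0\le u$ in $\Sigma_0$ as well. Hence $u$ is even in $x_1$.

If $(\sigma,x'),(\tau,x')\in\Omega$ and $\sigma<\tau<0$, Proposition \ref{strict} with $\lambda=(\sigma+\tau)/2$ gives $u(\sigma,x')<u(\tau,x')$.

In the case of the ball, these conclusions hold in every direction, since $\E$ and $|x|$ are invariant under rotations. Any two points of equal norm are exchanged by a reflection fixing the origin, so $u$ is radial. Its monotonicity along the $x_1$-axis shows that it is strictly decreasing in $|x|$.
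\end{proof}

\begin{remark}\label{sharp}
The two conditions made explicit in Theorem \ref{main} cannot be omitted. For the ball, take $g=0$ and $f=2+x_2$ in $B_1$, with $N\ge2$. Then $(*)$ and $(**)$ hold in the direction $x_1$, but the solution is not radial, since its fractional Laplacian is not.

As for the sign of $g$, let $N\ge2$ and $\Omega=B_1$. Take a radial function $0\le u\in C_c^\infty(\R^N)$ that is \emph{not} radially monotone and satisfies
\[
\{u>0\}=B_1,\qquad u=2-|x|^2\ \text{ for }|x|\le\tfrac12,\qquad u\le\tfrac74\ \text{ for }|x|\ge\tfrac12.
\]
The function $(-\Delta)^su$ is smooth and radial, so it equals $h(|x|^2)$ with $h$ locally Lipschitz on $[0,\infty)$. For large $A>0$, the function $q(r)=h(r)+Ar^{-s}$ is decreasing on $(0,1]$. Then $u$ solves \eqref{P} with
\[
g\equiv-A,\qquad f(x,t)=q(|x|^2).
\]
Conditions $(H_1)$, $(*)$, $(**)$, (a) and (b) all hold, but the monotonicity conclusion fails.

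This does not depend on reading $(*)$ almost everywhere. In case (a), redefine $f=0$ on the $x_1$-axis. In case (b), take a Lipschitz function $\gamma\ge0$ equal to $1$ on $[0,\frac74]$ and to $0$ on $[\frac{15}8,\infty)$. The same $u$ solves \eqref{P} with
\[
g=-A\gamma,\qquad f(x,t)=(1-\gamma(t))\,h\big((2-t)^+\big)+\gamma(t)\,q\big(\max\{|x|^2,\tfrac18\}\big),
\]
and this $f$ is Lipschitz in $(x,t)$ and nonincreasing in $|x|$.
\end{remark}

\end{document}
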